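\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{empt}[theorem]{\!\!}

\title{Exceptional objects with full support and holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $3\le p\le n-2$, we construct a smooth, projective complex $n$-fold that carries both a nonzero holomorphic $p$-form and an exceptional object whose support is the whole variety. This determines the degrees in which holomorphic forms obstruct such objects, apart from degree two. We also show that the inequality $\dim\Ext^p(E,E)\ge h^{0,p}$ holds for all complexes with full support on all $n$-folds exactly when $p$ is $0$, $1$, $n-1$ or $n$.
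\end{abstract}

\maketitle

Holomorphic forms are the main known obstruction to decomposing the derived category of a smooth, projective variety. How much of them a single object of the category can detect is a question that arises both for semiorthogonal decompositions and for Kontsevich's conjecture that Hodge numbers are derived invariants.

Let $X$ be a smooth, projective complex variety of dimension $n>0$. If $E\in D^b(X)$ has nonzero rank, the trace map makes $H^*(X,\cO_X)$ a direct summand of $\Ext^*(E,E)$. Thus one nonzero form of positive degree rules out every exceptional \emph{sheaf} with support $X$. A complex with support $X$ can have rank zero, and then this argument gives nothing. In the extreme degrees, the work of Okawa \cite{okawa} and of Kawatani and Okawa \cite{KO} takes its place: one component of any two-term semiorthogonal decomposition is supported on the canonical base locus, and both components are stable under $\operatorname{Pic}^0(X)$. Hence a nonzero $n$-form or $1$-form rules out every exceptional \emph{object} with support $X$. Pirozhkov \cite{pir1,pir2} has considerably extended the results in degree one. As far as we know, it has been open whether forms of intermediate degree are obstructions as well.

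We settle this question in every degree other than two:

\begin{thmA}
Let $1\le p\le n$ and $p\ne 2$. A smooth, projective complex $n$-fold having both a nonzero holomorphic $p$-form and an exceptional object with full support exists if and only if $3\le p\le n-2$. If $p=n-2\ge 3$, it can be chosen of Kodaira dimension zero.
\end{thmA}

The smallest example is a fivefold with a $3$-form and with $\chi(\cO_X)=0$. The exceptional object is the cone of a class $e\in H^2(X,L)$, for a line bundle $L$. Its self-extensions are computed like those of the structure sheaf of a divisor, with $e$ in the role of the equation, although its support is all of $X$. We find a suitable class on the product of a hyperk\"ahler fourfold and a Calabi--Yau variety, equivariantly for an automorphism of order four. Appendix~\ref{app} shows how to pass from there to a smooth model of the quotient.

There is also a quantitative form of the question. Abuaf \cite{abuaf1} compares the numbers $h^{0,p}$ of derived equivalent varieties by looking for a line bundle whose image has nonzero rank; as he explains in \cite[\S1]{abuaf2}, the difficulty lies in finding one. A line bundle whose image has full support always exists, because finitely many line bundles generate the category \cite[Theorem~4]{orlov}. So $h^{0,p}$ is a derived invariant as soon as
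\begin{equation}\label{ineq}
\dim\Ext^p(E,E)\ \ge\ h^{0,p}(X)
\end{equation}
for all $E$ with full support. Here our answer is complete:

\begin{thmB}
Let $0\le p\le n$. The inequality \eqref{ineq} holds for every smooth, projective complex $n$-fold $X$ and every $E\in D^b(X)$ with full support if and only if $p\in\{0,1,n-1,n\}$.
\end{thmB}

In these four degrees the invariance of $h^{0,p}$ comes from Hochschild homology or from the theorem of Popa and Schnell \cite{PS}. Abuaf has recently proved it for $p=2$ and $p=n-2$ by means of the Hodge--Riemann relations \cite{abuaf2,abuaf3}. Theorem~B shows that his results are not instances of an inequality valid for all objects with full support. It does not contradict Kontsevich's conjecture.

The new part of both theorems is the construction of examples; the obstructions are elementary variants of the arguments in \cite{okawa,KO}. Cones of classes of degree two on hyperk\"ahler varieties appear in the work of Huybrechts and Thomas \cite{HT}. The idea that the cone of a Lefschetz-type class of degree two has unexpectedly little cohomology is due to Iyengar and Walker \cite{IW}, who used it to disprove rank conjectures in commutative algebra.

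We have not been able to decide the case $p=2$, $n\ge4$ left out of Theorem~A. Proposition~\ref{degtwo} shows that no cone of the kind used here can give an example.

\section{Background}

All varieties are irreducible and defined over $\C$. In this section and the next, $X$ is smooth and projective, and $D^b(X)$ is its bounded derived category of coherent sheaves. We write $\zeta=\sqrt{-1}$. By Hodge symmetry, $X$ has a nonzero holomorphic $p$-form if and only if $h^{0,p}(X)=\dim H^p(X,\cO_X)$ is nonzero.

\begin{definition}
The \emph{support} of $E\in D^b(X)$ is the union of the supports of its cohomology sheaves $\cH^q(E)$, and $E$ has \emph{full support} if this union is $X$. The \emph{rank} of $E$ is $\rk E=\sum_q(-1)^q\rk\cH^q(E)$. The object $E$ is \emph{exceptional} if $\Hom(E,E)=\C$ and $\Ext^i(E,E)=0$ for $i\neq0$.
\end{definition}

\begin{empt}
For $E\in D^b(X)$ and a line bundle $N$, there are trace maps $\tr\colon\Ext^i(E,E\otimes N)\to H^i(X,N)$ (see \cite[\S10.1]{HL}), and they satisfy
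\begin{equation}\label{trace}
\tr(\id_E\otimes a)=\rk(E)\,a\qquad\text{for } a\in H^i(X,N).
\end{equation}
\end{empt}

The \emph{age} of a linear map of finite order with eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_j)$, where $0\le\theta_j<1$, is $\sum_j\theta_j$. The following criterion will be needed only to compute a Kodaira dimension.

\begin{theorem}[Reid--Tai, see {\cite[(4.11)]{reid}}]\label{RT}
Let a finite cyclic group $G$ act on a smooth variety $Z$, freely outside a closed subset of codimension at least two. If every element $h\neq1$ of $G$ has age at least $1$ on the tangent space at each of its fixed points, then $Z/G$ has canonical singularities.
\end{theorem}

\section{Holomorphic Forms}

We begin with the degrees in which forms are obstructions.

\begin{lemma}\label{extreme}
Let $n=\dim X$ and let $E\in D^b(X)$ have full support. Then \eqref{ineq} holds for $p\in\{0,1,n-1,n\}$.
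\end{lemma}

\begin{proof}
We claim that for every line bundle $N$ and for $i=0,1$, the map
\[
H^i(X,N)\longrightarrow\Ext^i(E,E\otimes N),\qquad a\longmapsto\id_E\otimes a,
\]
is injective. Suppose that $\id_E\otimes a=0$, and choose $q$ such that $F=\cH^q(E)$ has positive rank. If $i=0$, applying $\cH^q$ gives $\id_F\otimes a=0$. If $i=1$, let $0\to N\to V\to\cO_X\to0$ be the extension with class $a$. By assumption $E\otimes V\to E$ has a section. Since $V$ is locally free, applying $\cH^q$ gives a section of $F\otimes V\to F$, so again $\id_F\otimes a=0$. In both cases \eqref{trace}, applied to $F$, shows that $a=0$.

Taking $N=\cO_X$ gives the cases $p=0,1$. Taking $N=\omega_X$ and using Serre duality twice, we get
\[
\dim\Ext^{n-i}(E,E)=\dim\Ext^i(E,E\otimes\omega_X)\ge h^i(X,\omega_X)=h^{0,n-i}(X)
\]
for $i=0,1$.
\end{proof}

Let $L$ be a line bundle on $X$, let $k\ge2$ be even, and let $e\in H^k(X,L)$. Define $E_e$ by the exact triangle
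\begin{equation}\label{cone}
L^{-1}[-k]\xrightarrow{\ e\ }\cO_X\longrightarrow E_e\longrightarrow L^{-1}[1-k].
\end{equation}
Its nonzero cohomology sheaves are $\cH^0(E_e)=\cO_X$ and $\cH^{k-1}(E_e)=L^{-1}$. It therefore has full support and rank zero. Conversely, a complex of rank zero with exactly two nonzero cohomology sheaves, both of them line bundles, is of this form up to a shift and a twist by a line bundle.

\begin{lemma}\label{conelemma}
For every $i$ there is an exact sequence
\begin{equation}\label{ext}
0\longrightarrow H^{i+k-1}(X,E_e\otimes L)\longrightarrow\Ext^i(E_e,E_e)\longrightarrow H^i(X,E_e)\longrightarrow0.
\end{equation}
The object $E_e$ is exceptional if and only if cup product with $e$ has the following two properties:
\begin{enumerate}
\item[(a)] it maps $H^*(X,\cO_X)$ isomorphically onto $H^*(X,L)$;
\item[(b)] it maps $H^*(X,L^{-1})$ isomorphically onto $\bigoplus_{i>0}H^i(X,\cO_X)$.
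\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Hom(-,E_e[i])$ to \eqref{cone} gives a long exact sequence
\[
\cdots\to\Ext^i(E_e,E_e)\to H^i(X,E_e)\xrightarrow{\ e\ }H^{i+k}(X,E_e\otimes L)\to\Ext^{i+1}(E_e,E_e)\to\cdots.
\]
To obtain \eqref{ext}, we show that the maps labelled $e$ vanish. The sum of Dolbeault complexes $\bigoplus_{j\in\Z}A^{0,*}(X,L^j)$ is a graded-commutative differential algebra, with an additional grading by the weight $j$. Let $\tilde e$ be a form representing $e$. Adjoin an exterior variable $\psi$ of odd degree $k-1$ and weight $1$, with $d\psi=\tilde e$. The part of weight $j$ of the resulting algebra is the cone of
\[
\tilde e\colon A^{0,*}(X,L^{j-1})[-k]\longrightarrow A^{0,*}(X,L^j),
\]
so it computes $H^*(X,E_e\otimes L^j)$. In this algebra $\tilde e$ is a boundary, and therefore acts as zero on cohomology.

By \eqref{cone}, the image of $1\in H^0(X,\cO_X)$ in $H^0(X,E_e)$ is nonzero. Hence, by \eqref{ext}, $E_e$ is exceptional if and only if $H^*(X,E_e\otimes L)=0$ and this image spans $H^*(X,E_e)$. The long exact sequence of the twist of \eqref{cone} by $L$ shows that the first condition is (a). That of \eqref{cone} itself shows that the second is (b).
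\end{proof}

The examples are assembled from the following cyclic covers.

\begin{lemma}\label{CY}
For every $d\ge1$ and each $\lambda\in\{\zeta,\zeta^{-1}\}$, there is a smooth, projective $d$-fold $W_d$ with trivial canonical bundle and with $H^i(W_d,\cO)=0$ for $0<i<d$, together with an automorphism of order four that acts on $H^d(W_d,\cO)$ by $\lambda$.
\end{lemma}

\begin{proof}
Since the automorphism may be replaced by its inverse, it is enough to realize one of the two values of $\lambda$. For $d=1$, take $\C/\Z[\zeta]$ with multiplication by $\zeta$.

For $d\geq2$, let $B$ be a $d$-dimensional product of copies of $\PP^2$ and of the smooth quadric threefold. Then $\omega_B=H^{-3}$ for a very ample line bundle $H$. Let $\pi\colon W_d\to B$ be the cyclic cover of degree four branched along a smooth divisor in $|H^4|$. We have
\[
\omega_{W_d}=\pi^*(\omega_B\otimes H^3)=\cO_{W_d},\qquad
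\pi_*\cO_{W_d}=\cO_B\oplus H^{-1}\oplus H^{-2}\oplus H^{-3}.
\]
By Kodaira vanishing, $H^*(B,\cO_B)=\C$, and $H^{-1}$ and $H^{-2}$ have no cohomology. The last summand is $\omega_B$, and contributes a line in degree $d$. A generator of the Galois group acts on that summand by a primitive fourth root of unity.
\end{proof}

\begin{thmA}
Let $1\le p\le n$ and $p\ne 2$. A smooth, projective complex $n$-fold having both a nonzero holomorphic $p$-form and an exceptional object with full support exists if and only if $3\le p\le n-2$. If $p=n-2\ge 3$, it can be chosen of Kodaira dimension zero.
\end{thmA}

\begin{proof}
Lemma~\ref{extreme} excludes $p\in\{1,n-1,n\}$. So let $p\ge3$, and suppose first that $n=p+2$.

Let $S=W_2$ be the K3 surface of Lemma~\ref{CY} with $\lambda=\zeta$, and let $M$ be the Hilbert scheme of two points on $S$. It is a holomorphic symplectic fourfold \cite[\S6]{beauville}. Since $M$ resolves the symmetric square of $S$, which has rational singularities, $H^*(M,\cO_M)$ is the algebra of symmetric classes in $H^*(S\times S,\cO)$. Thus
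\[
H^*(M,\cO_M)=\C[e]/(e^3),\qquad e=a\otimes1+1\otimes a,
\]
where $a$ spans $H^2(S,\cO_S)$. The induced automorphism of $M$ multiplies $e$ by $\zeta$.

Let $W=W_{p-2}$ be given by Lemma~\ref{CY} with $\lambda=\zeta^{-1}$, and let $f$ span $H^{p-2}(W,\cO_W)$. Put $Z=M\times W$, and let $g$ be the product of the two automorphisms. The algebra $H^*(Z,\cO_Z)$ has basis $1,e,e^2,f,ef,e^2f$. Writing $A_j$ for the subspace on which $g^*$ acts by $\zeta^j$, we have
\[
A_{-1}=\langle f\rangle,\qquad A_0=\langle1,\,ef\rangle,\qquad A_1=\langle e,\,e^2f\rangle,\qquad A_2=\langle e^2\rangle.
\]
The involution $g^2$ acts nontrivially on both factors of $Z$, so its fixed locus has codimension at least two. By Theorem~\ref{descent}, there are a smooth, projective variety $X$ birational to $Z/\langle g\rangle$, a line bundle $L$ on $X$, and identifications
\[
H^*(X,L^{-1})=\langle f\rangle,\qquad H^*(X,\cO_X)=\langle1,\,ef\rangle,\qquad H^*(X,L)=\langle e,\,e^2f\rangle
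\]
that respect degrees and the cup products among these three spaces.

The class $ef$ has degree $p$, so $h^{0,p}(X)=1$. Cup product with $e\in H^2(X,L)$ sends
\[
1\mapsto e,\qquad ef\mapsto e^2f,\qquad f\mapsto ef.
\]
Conditions (a) and (b) of Lemma~\ref{conelemma} therefore hold, and $E_e$ is an exceptional object with full support.

Next we show that $\kappa(X)=0$. Let $\sigma$ be the symplectic form on $M$ and $\tau$ the volume form on $W$. Up to scalars they are the complex conjugates of $e$ and $f$. For $h\in\langle g\rangle$ different from the identity, we therefore have
\[
h^*\sigma=\mu\sigma,\qquad h^*\tau=\mu^{-1}\tau,\qquad \mu=\exp(2\pi\sqrt{-1}\,\theta),\quad 0<\theta<1.
\]
Let $(x,w)$ be a fixed point of $h$. Since $\sigma$ is alternating and nondegenerate, the four eigenvalues of $h$ on $T_xM$ fall into two pairs, each with product $\mu$. Each pair contributes at least $\theta$ to the age. On $T_wW$ the determinant of $h$ is $\mu^{-1}$, so the contribution is at least $1-\theta$. The age of $h$ is thus at least $1+\theta$, and $Z/\langle g\rangle$ has canonical singularities by Theorem~\ref{RT}. Its canonical class is torsion, because $\omega_Z$ is trivial and the quotient map is \'etale in codimension one. Hence $\kappa(X)=0$.

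Finally, if $n>p+2$, pull $E_e$ back to $X\times\PP^{n-p-2}$. Pullback along the projection is fully faithful, preserves full support, and is injective on holomorphic forms.
\end{proof}

By the K\"unneth formula, exterior products of these objects are again exceptional with full support. For a fixed $p\ge3$, the presence of such an object therefore places no bound on $h^{0,p}$ that is independent of the dimension.

\begin{thmB}
Let $0\le p\le n$. The inequality \eqref{ineq} holds for every smooth, projective complex $n$-fold $X$ and every $E\in D^b(X)$ with full support if and only if $p\in\{0,1,n-1,n\}$.
\end{thmB}

\begin{proof}
After Lemma~\ref{extreme} and Theorem~A, it remains to give a counterexample for $p=2$ and $n\ge4$. With $M$ as above, let $X=M\times\PP^{n-4}$, so that $H^*(X,\cO_X)=\C[e]/(e^3)$. Form $E_e$ with $L=\cO_X$ and $k=2$. Multiplication by $e$ has cokernel spanned by $1$ and kernel spanned by $e^2$. By \eqref{cone}, $H^i(X,E_e)$ is then nonzero only for $i=0$ and $i=5$. Now \eqref{ext} gives $\Ext^2(E_e,E_e)=0$, whereas $h^{0,2}(X)=1$.
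\end{proof}

The object in the last proof is not exceptional. No other choice of $X$, $L$ and $e$ would repair this.

\begin{proposition}\label{degtwo}
If an object $E_e$ as in \eqref{cone} is exceptional, then $X$ has no nonzero holomorphic $2$-form.
\end{proposition}

\begin{proof}
Suppose that $0\ne\alpha\in H^2(X,\cO_X)$, and choose $m\ge1$ with $\alpha^m\neq0$ and $\alpha^{m+1}=0$. We will show that $e\alpha^m=0$, contradicting Lemma~\ref{conelemma}(a).

By Lemma~\ref{conelemma}(b), $\alpha=es$ for some $s\in H^{2-k}(X,L^{-1})$. So $k=2$, and $s$ is a nonzero section of $L^{-1}$. Let $D$ be its divisor, which may be nonreduced or empty, and let $j\colon U\to X$ be the inclusion of the complement. The section $s$ identifies $L$ with $\cO_X(-D)$. In the exact sequence
\[
H^1(D,\cO_D)\xrightarrow{\ \delta\ }H^2(X,L)\longrightarrow H^2(X,\cO_X)\longrightarrow H^2(D,\cO_D)
\]
the class $e$ maps to $\alpha$, and therefore $\alpha|_D=0$.

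We use Deligne's bigrading $I^{r,t}$ of a mixed Hodge structure, which is functorial, exact and compatible with tensor products \cite[\S1.2]{hodge2}. Let $c\in H^{0,2}(X)\subset H^2(X,\C)$ be the class that maps to $\alpha$, so that $c^{m+1}=0$. Let $D'$ be the disjoint union of resolutions of the components of $D_{\mathrm{red}}$. The pullback of $c$ to $D'$ has type $(0,2)$ and maps to zero in $H^2(D',\cO_{D'})$, so it vanishes. The kernel of $H^2(D,\C)\to H^2(D',\C)$ is the part of weight at most one \cite[Proposition~8.2.5]{hodge3}, which meets $I^{0,2}$ trivially. Hence $c|_D=0$, and $c$ lifts to a class $c_0\in I^{0,2}H^2_c(U,\C)$.

The product $c_0c^m$ lies in $I^{0,2m+2}H_c^{2m+2}(U,\C)$. Its image in $H^{2m+2}(X,\C)$ is $c^{m+1}=0$, so it comes from $H^{2m+1}(D,\C)$. The weights of the latter group are at most $2m+1$, because $D$ is proper. It follows that $c_0c^m=0$.

In the analytic topology, the inclusion $\C_X\subset\cO_X$ carries $j_!\C_U$ into $\cO_X(-D)$. The image $e_0\in H^2(X,L)$ of $c_0$ thus maps to $\alpha$ and satisfies $e_0\alpha^m=0$. We can write $e-e_0=\delta(\eta)$ with $\eta\in H^1(D,\cO_D)$, and then $(e-e_0)\alpha=\delta(\eta\cdot\alpha|_D)=0$. Since $m\ge1$, we conclude that $e\alpha^m=0$.
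\end{proof}

\appendix

\section{Three eigenspaces descend to a smooth model of the quotient}\label{app}

When a finite group acts on a smooth, projective variety $Z$, the invariant part of $H^*(Z,\cO_Z)$ is the cohomology of the structure sheaf on any smooth, projective model of the quotient. The other eigenspaces of a cyclic action are also cohomology groups of line bundles on a suitable model, by the theory of cyclic covers \cite[\S3]{EV}. However, the line bundles which that theory attaches to inverse characters are not inverse to one another, and Lemma~\ref{conelemma} requires this. For an action of order four it can be arranged.

\begin{theorem}\label{descent}
Let $g$ be an automorphism of order four of a smooth, projective variety $Z$, and suppose that the fixed locus of $g^2$ has codimension at least two. Let $A_j\subset H^*(Z,\cO_Z)$ be the subspace on which $g^*$ acts by $\zeta^j$. Then there are a smooth, projective variety $X$ birational to $Z/\langle g\rangle$, a line bundle $L$ on $X$, and isomorphisms of graded vector spaces
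\[
H^*(X,L^j)\cong A_j\qquad(j=-1,0,1).
\]
They are compatible with the cup products $H^*(X,L^j)\otimes H^*(X,L^{l})\to H^*(X,L^{j+l})$ for $j,l,j+l\in\{-1,0,1\}$.
\end{theorem}

We take the quotient by one involution at a time, blowing up its fixed locus first. Along each exceptional divisor the line bundle can be corrected in two ways, and the choice made at the first step is what allows the second.

\subsection{Preliminaries}

Call a system of isomorphisms indexed by $j\in\{-1,0,1\}$ \emph{multiplicative} if it is compatible with cup products in the sense of Theorem~\ref{descent}.

Let a finite cyclic group $G$ act faithfully on a smooth, projective variety $Y$, let $\iota\in G$ have order two, and let $N$ be a $G$-equivariant line bundle on $Y$. The fixed locus $Y^\iota$ is smooth, and along each of its components $\iota$ acts on the fibres of $N$ by $1$ or by $-1$. Let $F_1,\dots,F_r$ be the components along which it acts by $-1$; they are permuted by $G$. Let $b\colon\widetilde Y\to Y$ be the blow-up of $Y^\iota$, let $D_t=b^{-1}(F_t)$, and let $q\colon\widetilde Y\to Y'=\widetilde Y/\iota$ be the quotient map.

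\begin{lemma}\label{involution}
Suppose that every $F_t$ has codimension at least two. Choose signs $\varepsilon_t\in\{1,-1\}$ that are constant on $G$-orbits, and put
\[
\widetilde N=b^*N\otimes\cO_{\widetilde Y}\Big(\sum_t\varepsilon_tD_t\Big).
\]
Then $Y'$ is smooth and projective, and $\widetilde N=q^*N'$ for a $G/\langle\iota\rangle$-equivariant line bundle $N'$ on $Y'$. Moreover, there are multiplicative, $G/\langle\iota\rangle$-equivariant isomorphisms
\[
H^*(Y',N'^{\,j})\cong H^*(Y,N^j)^\iota\qquad(j=-1,0,1).
\]
\end{lemma}

\begin{proof}
The involution acts by $-1$ on the normal bundle of $Y^\iota$. Its fixed locus on $\widetilde Y$ is therefore the smooth divisor $b^{-1}(Y^\iota)$, and $Y'$ is smooth. It is projective, being a finite quotient of a projective variety.

We linearize the sheaf of an invariant divisor as a subsheaf of the sheaf of rational functions. Then $\iota$ acts on the fibres of $\cO(D_t)$ by $-1$ along $D_t$, and trivially along the other components of the fixed locus. So $\iota$ acts trivially on the fibres of $\widetilde N$ at all fixed points. By Kempf's descent lemma \cite[Th\'eor\`eme~2.3]{DN}, this implies that $N'=(q_*\widetilde N)^\iota$ is a line bundle with $q^*N'=\widetilde N$. Pullback then gives multiplicative, equivariant isomorphisms
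\begin{equation}\label{first}
H^*(Y',N'^{\,j})\cong H^*(\widetilde Y,\widetilde N^j)^\iota .
\end{equation}

Since $F_t$ is smooth of codimension at least two, we have
\[
Rb_*\cO_{\widetilde Y}=Rb_*\cO(D_t)=\cO_Y,\qquad Rb_*\cO(-D_t)=I_{F_t}.
\]
The $F_t$ are disjoint, so for $j\in\{-1,0,1\}$ we obtain $Rb_*\widetilde N^j=I_j\otimes N^j$, where $I_j$ is the ideal sheaf of the union of those $F_t$ for which $j\varepsilon_t=-1$. Consider the maps
\begin{equation}\label{second}
H^*(\widetilde Y,\widetilde N^j)\xleftarrow{\ \sim\ }H^*(Y,b_*\widetilde N^j)\longrightarrow H^*(Y,N^j).
\end{equation}
The left-hand map is the edge map of the Leray spectral sequence, and is compatible with cup products. So is the right-hand map, because the inclusions $b_*\widetilde N^j\subset N^j$ are the identity away from $Y^\iota$ and hence respect multiplication of sections.

For $j=0$ the right-hand map is an isomorphism. For $j=\pm1$, the cokernel of $b_*\widetilde N^j\to N^j$ is a sum of sheaves $N^j|_{F_t}$. On their cohomology $\iota$ acts by $-1$, so the right-hand map is an isomorphism on $\iota$-invariants. Combining \eqref{first} and \eqref{second} proves the lemma.
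\end{proof}

\subsection{Proof of the descent theorem}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $G=\langle g\rangle$. Let $N$ be the trivial line bundle on $Z$, linearized by the faithful character of $G$ for which $H^*(Z,N^j)^G=A_j$. The involution $\iota=g^2$ acts on $N$ by $-1$ along every component $F_t$ of its fixed locus, and all these components have codimension at least two. Thus Lemma~\ref{involution} applies with $Y=Z$.

We choose the signs as follows. Suppose that $g$ fixes the divisor $D_t\subset\widetilde Z$ pointwise. Along $D_t$, it then acts on the fibres of $\cO(D_t)$ and of $b^*N$ by scalars $\lambda_t$ and $\nu$. Both have square $-1$, so there is a unique sign $\varepsilon_t$ with $\nu\lambda_t^{\varepsilon_t}=1$. For all other $t$, put $\varepsilon_t=1$. A pointwise fixed divisor is its own orbit, so these signs are constant on orbits. We obtain a smooth, projective variety $Z'=\widetilde Z/\iota$, a nontrivial involution $\bar g$ of $Z'$, and an equivariant line bundle $N'$, with multiplicative, equivariant isomorphisms
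\[
H^*(Z',N'^{\,j})\cong H^*(Z,N^j)^\iota\qquad(j=-1,0,1).
\]

We claim that $\bar g$ acts trivially on $N'$ along every divisor that it fixes pointwise. If $\bar g$ fixes $q(z)$, then $gz=z$ or $gz=g^2z$, and in either case $gz=z$. So the fixed locus of $\bar g$ is the image of $\widetilde Z^g$, which is contained in $\widetilde Z^{\iota}=\bigsqcup_tD_t$. A divisorial component of it is therefore $q(D_t)$ for some $D_t$ fixed pointwise by $g$. Along that component $\bar g$ acts on $N'$ by $\nu\lambda_t^{\varepsilon_t}=1$, as claimed.

Consequently Lemma~\ref{involution} applies a second time, to $Z'$, $\bar g$ and $N'$, with any choice of signs. It produces a smooth, projective variety $X$ birational to $Z/G$, a line bundle $L$ on $X$, and multiplicative isomorphisms
\[
H^*(X,L^j)\cong H^*(Z',N'^{\,j})^{\bar g}\cong H^*(Z,N^j)^G=A_j\qquad(j=-1,0,1).\qedhere
\]
\end{proof}

\end{document}
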